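\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\RX}{\mathcal{R}_X}
\newcommand{\oW}{\overline{\mathcal{W}}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{Sharp inequalities on noncollapsed $\mathbb{F}$-limit metric solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal Sobolev inequality on noncollapsed $\mathbb{F}$-limit metric solitons. The Yamabe constant of an $n$-dimensional soliton with entropy $W$ is at least $e^{2W/n}$ times that of the round sphere, and equality holds exactly for Ricci-flat cones. We also obtain the optimal linear lower bound for the volume of an end, with its equality case, and an explicit quadratic lower bound for the scalar curvature which does not involve the entropy. All three results hold on complete smooth Ricci shrinkers as well.
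\end{abstract}

\tableofcontents

\section{Introduction}

Perelman's entropy \cite{Per02} controls the singularities of a Ricci flow through the functional inequalities that it implies. In Bamler's theory \cite{Bam20a,Bam20b,Bam20c}, the tangent flows of a noncollapsed flow are \emph{metric solitons}, that is, Ricci shrinkers which may be singular in codimension four. Each of them has an entropy, and it is natural to ask precisely how much of the geometry this number determines.

We use the terminology of Chan-Ma-Zhang \cite{CMZ24}. Throughout, $n\ge 3$, and $(X,d,\nu)$ is the model of an $n$-dimensional noncollapsed $\mathbb{F}$-limit metric soliton, with regular part $(\RX,g,f_0)$, center $x_0$ and soliton entropy $W$. We put $f:=f_0-W$, so that $R+|\nabla f|^2=f$, and we write $|A|$ for the volume of $A\cap\RX$. The following estimates are proved in \cite{CMZ24}. Their smooth versions are due to \cite{CZ10}, \cite{CN09,LW20}, \cite{CLY11} and \cite{MW12,LW20}, respectively.
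\begin{enumerate}[label=(\arabic*)]
\item The function $f$ grows quadratically.
\item Perelman's $\nu$-functional of $(\RX,g)$ equals $W$, and for $u\in C^{0,1}_c(\RX)$,
\[
\Big(\int|u|^{\frac{2n}{n-2}}\,dg\Big)^{\frac{n-2}{n}}\le C(n)e^{-\frac{2W}{n}}\int\big(4|\nabla u|^2+Ru^2\big)\,dg.
\]
\item If $c_R:=\int R\,d\nu>0$, then $R\ge c(n,W,c_R)/(1+f)$.
\item If $X$ is noncompact, then $|B(x_0,r)|\ge c(n)e^Wr$ for $r\ge c(n)^{-1}$.
\end{enumerate}
Estimate (1) has since been improved by Fang-Li \cite[Lemma 7.12]{FL25} and, for tangent flows, made sharp by Li-Wang \cite[Proposition 7.1]{LW26}. Gap theorems beyond that of \cite{CMZ24} appear in \cite{ChZ26,WZ26}. To our knowledge, the optimal constants in (2) and (4) have not been determined even for smooth shrinkers, and the constant in (3) is known only through a compactness argument. This article sharpens these three estimates.

\subsection{The sharp Sobolev inequality}

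Let $(M^n,g)$ be a Riemannian manifold, not necessarily complete. For a real number $N\ge n$ and a nonzero $u\in C^{0,1}_c(M)$, set
\begin{equation}\label{eq:Q}
Q_N(u):=\frac{\Big(\int\frac{4(N-1)}{N-2}|\nabla u|^2+Ru^2\,dg\Big)\Big(\int|u|^{\frac{2(N-1)}{N-2}}dg\Big)^{\frac{2(N-n)}{n}}}{\Big(\int|u|^{\frac{2N}{N-2}}dg\Big)^{\frac{2N-n-2}{n}}},\qquad Y_N(M,g):=\inf_u Q_N(u).
\end{equation}
Thus $Y_n$ is the Yamabe constant. Up to normalization, the $Y_N$ are the weighted Yamabe constants of Case \cite{Cas15}, whose limiting case $N=\infty$ is the $\nu$-functional. By Del Pino-Dolbeault \cite{DD02}, the value of $Y_N$ on $\mathbb{R}^n$ is
\[
\Lambda_N:=2\pi n\,\frac{(N-1)(N-2)}{b-1}\Big(\frac{N-1}{b-1}\Big)^{\frac{2(N-n)}{n}}\Big(\frac{\Gamma(b)}{\Gamma(N)}\Big)^{\frac2n},\qquad b:=N-\frac n2 .
\]
In particular, $\Lambda_n=Y(\mathbb{S}^n)$ is the Yamabe constant of the round sphere. Our main result is the following.

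\begin{Theorem}[Sharp Sobolev inequality]\label{thm:sobolev}
On every $n$-dimensional noncollapsed $\mathbb{F}$-limit metric soliton,
\begin{equation}\label{eq:sobolev}
Y(\mathbb{S}^n)\,e^{\frac{2W}{n}}\Big(\int_{\RX}|u|^{\frac{2n}{n-2}}\,dg\Big)^{\frac{n-2}{n}}\le\int_{\RX}\Big(\frac{4(n-1)}{n-2}|\nabla u|^2+Ru^2\Big)\,dg
\end{equation}
for all $u\in C_c^{0,1}(\RX)$. More generally, for each $N\ge n$ we have
\[
Y_N(\RX,g)\ge e^{\frac{2W}{n}}\Lambda_N,
\]
and equality holds if and only if $g$ is Ricci flat.
\end{Theorem}

A Ricci-flat metric soliton is a cone \cite[Theorem 2.18]{Bam20c}. The equality statement concerns the constant $Y_N$ itself, and does not assume that an extremal function exists. Since $R\ge0$, the theorem shows that the optimal $C(n)$ in (2) is $\frac{n-1}{(n-2)Y(\mathbb{S}^n)}$, and it also lowers the coefficient of $R$ to the conformal one. The inequality is a special case of a general comparison.

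\begin{Theorem}\label{thm:general}
Let $(M^n,g)$ be any Riemannian manifold whose $\nu$-functional $\bnu(M,g)$ is finite. Then
\[
Y_N(M,g)\ge e^{\frac2n\bnu(M,g)}\Lambda_N\qquad\text{for all }\quad N\ge n.
\]
\end{Theorem}

For closed manifolds, the closest earlier result is due to Case \cite[\S7]{Cas15}. He compares the constants with parameters $N$ and $N+1$ by using a minimizer of the first as a test function for the second, and iterating that comparison is a natural route to the closed case of Theorem \ref{thm:general}. Minimizers are not available on $\RX$. Under nonnegative Ricci curvature, sharp Sobolev inequalities in terms of the volume ratio are due to Brendle \cite{Bre23} and Balogh-Krist\'aly \cite{BK23}. Our proof uses neither minimizers nor curvature bounds. We write $u^2$ as a superposition of exponentials, apply the logarithmic Sobolev inequality to each at a suitable scale, and integrate.

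Theorem \ref{thm:general} is proved in Section 3, and the equality case of Theorem \ref{thm:sobolev} in Section 6.

\subsection{An explicit lower bound for the scalar curvature}

Write $\|R\|_q:=(\int R^q\,d\nu)^{1/q}$. The next theorem determines the best constant in (3) up to a dimensional factor.

\begin{Theorem}[Scalar curvature lower bound]\label{thm:scalar}
In the setting of Theorem \ref{thm:sobolev}, let $c_*:=\inf_{\RX}(1+f)R$. Then
\[
c(n)(1-q)\|R\|_q\le c_*\le\big(1+\tfrac n2\big)\|R\|_q\qquad\text{for all }\quad q\in(0,1).
\]
If $c_R>0$, then
\[
\frac{c(n)\,c_R}{1+|\log c_R|}\le c_*\le\big(1+\tfrac n2\big)c_R.
\]
\end{Theorem}

In particular, the dependence on $W$ in (3) is unnecessary. We do not know whether the logarithm can be removed. For closed smooth shrinkers, a lower bound of a different kind, depending only on $n$ and $W$, is given in \cite[Theorem 1.3]{LLW21}. The proof of Theorem \ref{thm:scalar} is in Section 4.

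\subsection{The sharp volume growth of an end}

By an \emph{end outside radius $s$} we mean an unbounded connected component of $\{d(x_0,\cdot)>s\}$. Define
\[
\mathfrak{a}:=(4\pi e)^{\frac{n-1}{2}}e^W .
\]

\begin{Theorem}[Sharp volume growth]\label{thm:volume}
In the setting of Theorem \ref{thm:sobolev}, let $E$ be an end outside radius $s\ge0$. Then
\begin{equation}\label{eq:volume}
|E\cap B(x_0,r)|\ge\mathfrak{a}\,\big(r-s-C(n)\big)\qquad\text{for all }\quad r>s.
\end{equation}
If $\liminf_{r\to\infty}r^{-1}|E\cap B(x_0,r)|=\mathfrak{a}$, then $X$ is an Einstein cylinder. This means that $X=\Sigma\times\mathbb{R}$ with $\Sigma$ compact, $f=\frac{n-1}{2}+\frac{z^2}{4}$, and $\Ric=\frac12(g-dz^2)$ on $\RX$. Conversely, both ends of an Einstein cylinder attain this value.
\end{Theorem}

Taking $s=0$ gives $|B(x_0,r)|\ge\mathfrak{a}(r-C(n))$ on every noncompact soliton. The constant $\mathfrak{a}$ is optimal for an end. For the whole ball, the optimal asymptotic constant therefore lies between $\mathfrak{a}$ and $2\mathfrak{a}$. We have not been able to decide whether a soliton with one end can grow more slowly than $2\mathfrak{a}r$.

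Both rigidity statements rest on a refined logarithmic Sobolev inequality, which is established in Section 5. Theorem \ref{thm:volume} is proved in Section 7.

\section{Metric soliton as a metric measure space}

\subsection{Basic properties}

We use only the following facts about metric solitons. Here $\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$, and $c$ and $C$ denote positive dimensional constants unless stated otherwise.

\begin{enumerate}[label=(P\arabic*)]
\item (\cite[Theorem 2.18]{Bam20c}, \cite[\S\S2--3]{CMZ24}) The space $X$ is proper and is the metric completion of the connected manifold $(\RX,g)$. The probability measure $\nu$ is concentrated on $\RX$, where $d\nu=(4\pi)^{-\frac n2}e^{-W-f}dg$ and
\[
\Ric+\nabla^2f=\tfrac12g,\qquad R+|\nabla f|^2=f,\qquad R\ge0 .
\]
Hence $\Delta_ff=\frac n2-f$ and $\Delta_fR=R-2|\Ric|^2$, and $f$ extends to a locally Lipschitz function on $X$. Also, $c_R=0$ if and only if $g$ is Ricci flat.

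\item (\cite[Theorem 1.1, Corollary 1.2]{CMZ24}) We have
\[
\tfrac19d^2(x_0,\cdot)-C\le f\le\tfrac14\big(d(x_0,\cdot)+C\big)^2,\qquad |B(x_0,r)|\le Ce^Wr^n\quad(r\ge1).
\]
Hence $\int e^{d^2(x_0,\cdot)/18}\,d\nu\le C$.

\item (\cite[Proposition 1.6]{CMZ24}) For each large $A$ and all small $r$ there is a function $\eta_r:X\to[0,1]$ with $|\nabla\eta_r|\le Cr^{-1}$, such that $B(x_0,A)\cap\{\eta_r>0\}$ is relatively compact in $\RX$ and $|B(x_0,A)\cap\{\eta_r<1\}|\le C(n,A,W)r^3$.

\item (\cite[\S\S3, 9]{Bam20b}) For each bounded Lipschitz function $u$ on $X$, there is a smooth solution $u_t$ of $\partial_tu_t=\Delta_fu_t$ on $\RX\times(0,\infty)$ which is bounded and Lipschitz uniformly in $t$, and which tends to $u$ on $\RX$ as $t\to0$.
\end{enumerate}

The solution in (P4) is the heat flow of the metric flow that starts from $u$ at time $-1$, read at time $-e^{-t}$ in self-similar coordinates. Indeed, heat flows on a metric flow preserve sup and Lipschitz bounds, and solve the heat equation on the regular part.

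A complete smooth shrinker also satisfies (P1)--(P4), with $x_0$ a minimum point of $f$ and $\eta_r\equiv1$. See \cite{CZ10,Che09,HM11,LW20}; in this case (P4) is the Bakry-\'Emery gradient estimate. So our theorems hold for such shrinkers without any curvature assumption.

\subsection{The heat semigroup}

Multiplying $\eta_r$ by cut-off functions of $d(x_0,\cdot)$, we obtain $\zeta_j\in C^{0,1}_c(\RX)$ with
\begin{equation}\label{eq:zeta}
0\le\zeta_j\le1,\qquad\zeta_j\to1\ \text{ a.e.},\qquad\int|\nabla\zeta_j|^2\,d\nu\to0 .
\end{equation}
Let $H$ be the space of $u\in W^{1,2}_{\rm loc}(\RX)$ with $u,|\nabla u|\in L^2(\nu)$. By truncation and \eqref{eq:zeta}, $C_c^\infty(\RX)$ is dense in $H$. Let $P_t$ be the Markov semigroup of the form $\int|\nabla u|^2d\nu$ on $H$. Then $P_t1=1$, and $P_tu$ is a smooth solution of $\partial_t-\Delta_f=0$ on $\RX\times(0,\infty)$.

\begin{Lemma}\label{lm:mp}
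Let $w$ be smooth and bounded above on $\RX\times(0,T]$. If $(\partial_t-\Delta_f)w\le0$ and $w_+\to0$ in $L^2(\nu)$ as $t\to0$, then $w\le0$.
\end{Lemma}
\begin{proof}
Integration by parts gives $\frac{d}{dt}\int w_+^2\zeta_j^2\,d\nu\le2\int w_+^2|\nabla\zeta_j|^2\,d\nu$. Integrate in $t$ and let $j\to\infty$.
\end{proof}

An RCD structure on tangent shrinkers is used in \cite{LW26}. We include a short proof for the present class, in the spirit of \cite{Hon18}.

\begin{Proposition}
$(X,d,\nu)$ is an ${\rm RCD}(\frac12,\infty)$ space with heat semigroup $P_t$.
\end{Proposition}
\begin{proof}
The local Lipschitz constant of a Lipschitz function $u$ equals $|\nabla u|$ almost everywhere, and Lipschitz functions are dense in $H$. So our form is the Cheeger energy, which is therefore quadratic. Since $d$ is the length metric of $g$, a function in $H$ with $|\nabla u|\le1$ has a $1$-Lipschitz representative. By \cite[Corollary 4.18]{AGS15}, it remains to prove
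\[
|\nabla P_tu|^2\le e^{-t}P_t|\nabla u|^2 ,
\]
and by density we may take $u$ bounded and Lipschitz. Lemma \ref{lm:mp} shows that $P_tu$ is the solution in (P4), so $|\nabla P_tu|$ is bounded. By Bochner's formula, $e^t|\nabla P_tu|^2$ is a subsolution. Since $P_tu\to u$ in $H$ as $t\to0$, Lemma \ref{lm:mp} applies to $e^t|\nabla P_tu|^2-P_t|\nabla u|^2$.
\end{proof}

We recall two properties of ${\rm RCD}(\frac12,\infty)$ spaces. First \cite[\S6]{AGS14}, there is a symmetric heat kernel $p_{x,t}$ with $P_tu(x)=\int u\,p_{x,t}\,d\nu$. The measure $p_{x,t}\nu$ is continuous in $(x,t)$ for the $2$-Wasserstein distance, and tends to $\delta_x$ as $t\to0$. The operator $P_t$ maps bounded functions to Lipschitz functions, and $\Lip(P_tu)\le e^{-t/2}\Lip(u)$. Second, Wang's Harnack inequality holds \cite{Wan97,Li16}: for bounded $u\ge0$ and $q\in(0,1)$,
\begin{equation}\label{eq:harnack}
\big(P_t(u^q)(y)\big)^{1/q}\le P_tu(x)\exp\Big(\frac{d^2(x,y)}{4(1-q)(e^t-1)}\Big).
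\end{equation}

\begin{Lemma}\label{lm:kernel}
For all $x\in X$ and $t>0$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item $P_tf(x)=\frac n2+e^{-t}\big(f(x)-\frac n2\big)$, and $\int f\,d\nu=\frac n2$.
\item $\|p_{x,t}\|^2_{L^2(\nu)}\le\exp\big(C(1+f(x))/(e^t-1)\big)$.
\item With respect to $p_{x,t}\nu$, a $1$-Lipschitz function $h$ has variance at most $2$, and the set $\{|h-P_th(x)|\ge\rho\}$ has measure at most $2e^{-\rho^2/4}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) We have $f\in H$ by (P1) and (P2). By the density of $C_c^\infty(\RX)$,
\begin{equation}\label{eq:eigen}
\int\langle\nabla f,\nabla v\rangle\,d\nu=\int\big(f-\tfrac n2\big)v\,d\nu\qquad\text{for all }\quad v\in H .
\end{equation}
Thus $f-\frac n2$ is an eigenfunction with eigenvalue $1$.

(b) By \eqref{eq:harnack} with $q=\frac12$, we have $(P_tu(x))^2e^{-d^2(x,y)/(2(e^t-1))}\le P_t(u^2)(y)$. Integrate in $y$, and use Jensen's inequality together with $\int d^2(x,\cdot)\,d\nu\le C(1+f(x))$.

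(c) By truncation we may assume that $h$ is bounded. For $\alpha\in\mathbb{R}$, the function $\psi(s)=P_s(e^{\alpha P_{t-s}h})$ satisfies $\psi'\le\alpha^2e^{s-t}\psi$. Hence $P_te^{\alpha h}\le e^{\alpha^2+\alpha P_th}$, which implies both assertions.
\end{proof}

\subsection{The Euclidean factor}

The spectrum of $-\Delta_f$ is discrete \cite[Proposition 6.7]{GMS15}, and its nonzero eigenvalues are at least $\frac12$. Let $k\ge0$ be the multiplicity of the eigenvalue $\frac12$. By \cite[Theorem 1.1]{GKKO20}, there is an isometric splitting
\begin{equation}\label{eq:split}
X=X'\times\mathbb{R}^k,\qquad\nu=\nu'\times(4\pi)^{-\frac k2}e^{-\frac{|z|^2}{4}}dz,
\end{equation}
where $X'$ is an ${\rm RCD}(\frac12,\infty)$ space, possibly a point. The heat semigroup is the product of those of the factors. Hence $X'$ has a spectral gap $\lambda>\frac12$.

On $\RX$, the coordinates $z_i$ have orthonormal gradients, so $k\le n$, and they satisfy $\Delta_fz_i=-z_i/2$. Bochner's formula gives $\nabla^2z_i=0$, and so $\langle\nabla f,\nabla z_i\rangle=z_i/2$. Therefore $f-|z|^2/4$ is constant along almost every coordinate line. By continuity,
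\begin{equation}\label{eq:fsplit}
f=f'+\tfrac14|z|^2,
\end{equation}
where $f'\ge0$ is a continuous function on $X'$, which we also regard as a function on $X$.

\section{The \texorpdfstring{$\nu$}{nu}-functional and the Yamabe constant}

For $u\in C^{0,1}_c(M)$ with $\int u^2dg=1$ and $\tau>0$, recall that
\[
\oW(g,u,\tau):=\int\Big(\tau\big(4|\nabla u|^2+Ru^2\big)-u^2\log u^2\Big)\,dg-n-\frac n2\log(4\pi\tau),
\]
and that $\bnu(M,g)$ is the infimum of $\oW$ over $u$ and $\tau$. In this section $W$ is any real number with $W\le\bnu(M,g)$. We fix $N\ge n$ and put
\[
b=N-\tfrac n2>1,\qquad\kappa=(4\pi)^{\frac n2}e^W,\qquad\Phi(x)=x-1-\log x\ge0 .
\]

\subsection{A superposition of exponentials}

Let $u\in C^{0,1}_c(M)$ be nonnegative and nonzero. Set $\varphi=u^{-2/(N-2)}\in(0,\infty]$, and let $u_s=e^{-s\varphi/2}$ for $s>0$. Since $u_s$ is a smooth function of $u$ vanishing where $u=0$, it belongs to $C^{0,1}_c(M)$. With integrals taken over $\{u>0\}$, define
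\[
Z(s)=\int e^{-s\varphi}dg,\qquad A(s)=\int|\nabla\varphi|^2e^{-s\varphi}dg,\qquad B(s)=\int Re^{-s\varphi}dg,
\]
\[
E(s)=\int\big(4|\nabla u_s|^2+Ru_s^2\big)\,dg=s^2A(s)+B(s).
\]
Let $J$, $I_1$ and $I_0$ denote the three integrals in \eqref{eq:Q}, in the order energy, numerator, denominator. Thus $I_1=\int\varphi^{1-N}dg$ and $I_0=\int\varphi^{-N}dg$. We have $\int_0^\infty s^{\alpha-1}e^{-s\varphi}ds=\Gamma(\alpha)\varphi^{-\alpha}$ and $|\nabla\varphi|^2\varphi^{-N}=4(N-2)^{-2}|\nabla u|^2$. So Fubini's theorem gives
\begin{equation}\label{eq:gamma}
\int_0^\infty s^{N-1}Z\,ds=\Gamma(N)I_0,\quad\int_0^\infty s^{N-2}Z\,ds=\Gamma(N-1)I_1,\quad\int_0^\infty s^{N-3}E\,ds=\Gamma(N-2)J .
\end{equation}
The last identity is where the conformal coefficient comes from.

Both $Q_N(u)$ and $\bnu(M,g)$ are unchanged when $u$ or $g$ is multiplied by a positive constant. We scale $g$ so that $\Gamma(N)I_0=\kappa\Gamma(b)$. Then
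\[
\int_0^s\sigma^{N-1}Z(\sigma)\,d\sigma=\kappa\int_0^{T(s)}t^{b-1}e^{-t}\,dt
\]
defines an increasing diffeomorphism $T$ of $(0,\infty)$. We also scale $u$, readjusting $g$, so that
\begin{equation}\label{eq:norm}
\frac{I_1}{I_0}=\frac{N-1}{b-1}\quad\text{if }N>n,\qquad\qquad T(1)=1\quad\text{if }N=n .
\end{equation}
With $r:=sT'/T>0$, the definition of $T$ reads
\begin{equation}\label{eq:Z}
Z=\kappa\,r\,T^be^{-T}s^{-N}.
\end{equation}
Finally, define a probability measure $\varpi$ on $(0,\infty)$, a scale $\tau$ and a deficit $\delta$ by
\[
d\varpi=\frac{s^{N-1}Z\,ds}{\kappa\Gamma(b-1)T}=\frac{T^{b-2}e^{-T}dT}{\Gamma(b-1)},\qquad\tau(s)=\frac{T(s)}{s^2},\qquad\delta(s)=\oW\Big(g,\frac{u_s}{\sqrt{Z(s)}},\tau(s)\Big)-W\ge0 .
\]

\subsection{Proof of the inequality}

\begin{Proposition}\label{prop:identity}
With the normalizations above,
\begin{equation}\label{eq:identity}
\frac{Q_N(u)}{e^{2W/n}\Lambda_N}=1+\frac2n\int\Big(\delta+\Phi(r)+(N-n)\Phi(T/s)\Big)\,d\varpi .
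\end{equation}
\end{Proposition}
\begin{proof}
By \eqref{eq:gamma},
\[
\int\frac{\tau E}{Z}\,d\varpi=\frac{(b-1)J}{(N-1)(N-2)I_0}.
\]
Moreover $Q_N(u)=(J/I_0)(I_1/I_0)^{2(N-n)/n}I_0^{2/n}$. Inserting the normalizations, we find that the left-hand side of \eqref{eq:identity} equals $\frac2n\int\frac{\tau E}{Z}d\varpi$.

Since $\int u_s^2\log u_s^2\,dg=sZ'$, we have
\[
\delta=\frac{\tau E}{Z}-\frac{sZ'}{Z}+\log Z-n-\frac n2\log\tau-\log\kappa .
\]
Substituting \eqref{eq:Z} gives
\begin{align}
\frac{\tau E}{Z}&=\delta+\frac{sZ'}{Z}+n+T-\log r+(N-n)\log\frac sT\label{eq:pointwise}\\
&=\delta+\Phi(r)+(N-n)\Phi(T/s)+\Big[1+n+T-\Big(r-\frac{sZ'}{Z}\Big)+(N-n)\Big(1-\frac Ts\Big)\Big].\nonumber
\end{align}
It suffices to show that the bracket has integral $n/2$. Clearly $\int T\,d\varpi=b-1$. If $N>n$, then $\int(T/s)\,d\varpi=1$ by \eqref{eq:gamma} and \eqref{eq:norm}. Next,
\[
\frac{d}{ds}\frac{s^NZ}{T}=\frac{s^{N-1}Z}{T}\Big(N+\frac{sZ'}{Z}-r\Big).
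\]
Since $\int_0^\infty\frac{s^NZ}{T}\frac{ds}{s}<\infty$, the function $s^NZ/T$ tends to zero along some sequence $s\to0$ and along some sequence $s\to\infty$. As $r-sZ'/Z\ge0$, monotone convergence gives $\int(r-sZ'/Z)\,d\varpi=N$. The integral of the bracket is therefore $1+n+(b-1)-N=n/2$.
\end{proof}

Every term under the integral in \eqref{eq:identity} is nonnegative, and $Q_N(u)=Q_N(|u|)$. This proves Theorem \ref{thm:general}. The inequalities in Theorem \ref{thm:sobolev} follow, because $\bnu(\RX,g)\ge W$ by \cite[Theorem 1.7]{CMZ24}, or by \eqref{eq:D} below.

\section{The scalar curvature}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
Let $R_L=\min\{R,L\}$. Since $(\partial_t-\Delta_f)(e^tR)=2e^t|\Ric|^2\ge0$, Lemma \ref{lm:mp} gives $P_tR_L\le e^tR$ on $\RX$. Fix $x\in\RX$ and apply \eqref{eq:harnack} to $R_L$. Raise the result to the power $q$, integrate in $y$, use Jensen's inequality, and let $L\to\infty$. We obtain
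\[
\|R\|_q\le e^tR(x)\int\exp\Big(\frac{d^2(x,y)}{4(1-q)(e^t-1)}\Big)\,d\nu(y).
\]
Choose $e^t-1=9(1+f(x))/(1-q)$. By (P2), $d^2(x,y)\le C(1+f(x))+2d^2(x_0,y)$. So the exponent is at most $C+d^2(x_0,y)/18$, and the integral is at most $C$. This proves $c_*\ge c(1-q)\|R\|_q$.

Conversely, for $q\in(0,1]$, Jensen's inequality and Lemma \ref{lm:kernel}(a) give
\[
\|R\|_q^q\ge c_*^q\int(1+f)^{-q}\,d\nu\ge c_*^q\big(1+\tfrac n2\big)^{-q}.
\]

Finally, $c_R\le\|R\|_2\le\|f\|_2\le C_1$ for a dimensional constant $C_1$. H\"older's inequality gives $c_R\le\|R\|_q^{\alpha}C_1^{1-\alpha}$ with $\alpha=q/(2-q)$, that is,
\[
\|R\|_q\ge c_R\,(c_R/C_1)^{2(1-q)/q}.
\]
For $1-q=(2+\log(C_1/c_R))^{-1}$, the right-hand side is at least $e^{-4}c_R$. The last assertion follows.
\end{proof}

\begin{Lemma}\label{lm:Rsplit}
If $g$ is not Ricci flat, there is $a\in(0,1]$, depending on $X$, such that $f'\ge a$ everywhere and $R\ge a/(1+f')$ almost everywhere.
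\end{Lemma}
\begin{proof}
Translations of $\mathbb{R}^k$ are isometries of $X$ that preserve null sets. So $R$ agrees almost everywhere with a function on $X'$. We have $c_*/(1+f)\le R\le f$ with $c_*>0$. Letting $z\to0$ in \eqref{eq:fsplit} gives $c_*/(1+f')\le R\le f'$ almost everywhere. Since $f'$ is continuous, it has a positive lower bound.
\end{proof}

\section{Nash entropy and a refined logarithmic Sobolev inequality}

Let $\cD$ be the set of $v\in L^2(\nu)$ with $v\ge0$ and $\int v\,d\nu=1$. For $v\in\cD$ define
\[
m(v)=\int\big(f-\tfrac n2\big)v\,d\nu,\qquad\Ent(v)=\int v\log v\,d\nu,\qquad I(v)=4\int|\nabla\sqrt v|^2\,d\nu,
\]
\[
S(v)=m(v)-\Ent(v),\qquad F(v)=I(v)-m(v)+\tfrac n2,
\]
with $I(v)=\infty$ if $\sqrt v\notin H$. Under $L^2$ convergence, $S$ is continuous and $F$ is lower semicontinuous. Write $v\,d\nu=u^2dg$ with $u\ge0$. By (P1), and by \eqref{eq:eigen} applied to truncations of $v$, we have, whenever $I(v)<\infty$,
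\begin{equation}\label{eq:SF}
-\int u^2\log u^2\,dg=S(v)+W+\frac n2\log(4\pi e),\qquad\int\big(4|\nabla u|^2+Ru^2\big)\,dg=F(v).
\end{equation}

\subsection{Concavity of the entropy power}

The next proposition is Perelman's monotonicity of the $\mathcal{F}$-functional \cite{Per02}, written in the form of Costa's concavity theorem \cite{Cos85,Vil00}.

\begin{Proposition}\label{prop:costa}
For $v\in\cD$, the function $\Pi(\sigma)=\sigma\exp\big(\frac2nS(P_{\log\sigma}v)\big)$ is concave on $[1,\infty)$. Moreover, for $\sigma>1$ and $t>0$,
\begin{equation}\label{eq:costa}
\Pi(\sigma)\le\Pi(1)\Big(1+\frac2nF(v)(\sigma-1)\Big),\qquad F(P_tv)\le\frac{n}{2(1-e^{-t})}.
\end{equation}
\end{Proposition}
\begin{proof}
Assume first that $v$ is Lipschitz and lies between two positive constants. The same then holds for $v_t=P_tv$, uniformly in $t$. We regard $m,I,S,F$ as functions of $t$. On $\RX$, the bounded function $w=|\nabla v_t|^2/v_t$ satisfies
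\[
(\partial_t-\Delta_f)w=-2v_t|\nabla^2\log v_t|^2-w,\qquad|\nabla w|\le C(v)\big(1+|\nabla^2\log v_t|\big).
\]
Multiply the equation by $\zeta_j^2$ and integrate in space and time. The error term $2\iint\zeta_j|\nabla\zeta_j||\nabla w|$ can be absorbed by the Cauchy-Schwarz inequality, so $\nabla^2\log v_t$ is square integrable on finite time intervals. The error term then tends to zero by \eqref{eq:zeta}. Hence $I$ is absolutely continuous, and for almost every $t$,
\[
I'=-2\int v_t|\nabla^2\log v_t|^2\,d\nu-I .
\]
Furthermore, $m'=-m$ and $S'=I-m=F-\frac n2$. By \eqref{eq:eigen},
\[
\int v_t\Delta\log v_t\,d\nu=\int\big(\Delta_fv_t-w+\langle\nabla f,\nabla v_t\rangle\big)\,d\nu=m-I .
\]
Thus the trace of $\frac12g-\nabla^2\log v_t$ has mean $F$ with respect to $v_t\nu$, and
\[
F'=F-2\int\big|\tfrac12g-\nabla^2\log v_t\big|^2v_t\,d\nu\le F-\frac2nF^2 .
\]
With $\sigma=e^t$ we have $d\Pi/d\sigma=\frac2nFe^{2S/n}$. The $t$-derivative of this expression is $\frac2ne^{2S/n}\big(F'-F+\frac2nF^2\big)\le0$. This proves concavity and the first inequality in \eqref{eq:costa}. The second follows from $\Pi'(\sigma)\le\Pi(\sigma)/(\sigma-1)$.

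For general $v$, normalize the truncation $\min\{\max\{v,1/j\},j\}$ and apply $P_{s_j}$, with $s_j\to0$ sufficiently fast. The resulting densities $v^j$ are of the type just treated, converge to $v$ in $L^2$, and satisfy $\limsup F(v^j)\le F(v)$. All assertions pass to the limit.
\end{proof}

\subsection{The refined inequality}

By Lemma \ref{lm:kernel}(b), $p_{x,t}\in\cD$. Define
\[
\cN(x,t):=S(p_{x,t})-\frac n2\log(1-e^{-t}).
\]
In the language of the flow, this is the excess over $W$ of the pointed Nash entropy at $x$. Bounding Perelman's functional from below by Nash entropies is an idea from \cite{CMZ23a}.

\begin{Proposition}\label{prop:refined}
The function $\cN(x,t)$ is nonnegative and nonincreasing in $t$, and $F(p_{x,t})\le\frac{n}{2(1-e^{-t})}$. For $v\in\cD$ and $t>0$,
\begin{equation}\label{eq:refined}
S(v)+\frac n2\log\Big(\frac2nF(v)+\frac{1}{e^t-1}\Big)\ge\int\cN(x,t)\,v(x)\,d\nu(x).
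\end{equation}
\end{Proposition}
\begin{proof}
Apply Proposition \ref{prop:costa} to $p_{x,s}$ and let $s\to0$. This gives the bound for $F$, and shows that $\Pi_x(\sigma)=\sigma\exp(\frac2nS(p_{x,\log\sigma}))$ is positive and concave on $(1,\infty)$. Hence $e^{2\cN/n}=\Pi_x(\sigma)/(\sigma-1)$ is nonincreasing. Its limit is $1$, because $p_{x,t}\to1$ in $L^2$ as $t\to\infty$.

Since $P_tv=\int p_{x,t}\,v(x)\,d\nu(x)$ and $S$ is concave,
\[
S(P_tv)\ge\int\cN(x,t)\,v(x)\,d\nu(x)+\frac n2\log(1-e^{-t}).
\]
Combining this with the first inequality in \eqref{eq:costa} gives \eqref{eq:refined}.
\end{proof}

Letting $t\to\infty$ and using \eqref{eq:SF}, we recover the logarithmic Sobolev inequality of \cite{CMZ24}:
\begin{equation}\label{eq:D}
D(v):=S(v)+\frac n2\log\Big(\frac2nF(v)\Big)=\inf_{\tau>0}\oW(g,u,\tau)-W\ge0 .
\end{equation}
The gain in \eqref{eq:refined} is quantified by the following lemma.

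\begin{Lemma}\label{lm:nash}
For each $a>0$ there is $\eta\in(0,1]$, depending on $X$ and $a$, such that
\[
\cN(x,t)\ge\tfrac12\min\{e^{-t}f'(x),\eta\}\qquad\text{whenever }\quad f'(x)\ge a\ \text{ and }\ t>0 .
\]
\end{Lemma}
\begin{proof}
Write $x=(x',z)$ and $\theta=e^{-t}$. The kernel $p_{x,t}$ is the product of the heat kernel $p'_{x',t}$ of $X'$ and the Mehler kernel. The latter has relative entropy $\frac14\theta|z|^2+\frac k2(-\theta-\log(1-\theta))$. By Lemma \ref{lm:kernel}(a) and \eqref{eq:fsplit},
\[
\cN(x,t)=\theta f'(x)-\Ent(p'_{x',t})+\frac{n-k}{2}\big(-\theta-\log(1-\theta)\big)\ge\theta f'(x)-\Ent(p'_{x',t}).
\]
Let $e^{t_1}=2+f'(x)$. Lemma \ref{lm:kernel}(b) at the point $(x',0)$ gives $\|p'_{x',t_1}\|_{L^2}\le C$. For $t\ge t_1$, the spectral gap of $X'$ then gives
\[
\Ent(p'_{x',t})\le\|p'_{x',t}-1\|^2_{L^2}\le Ce^{-2\lambda(t-t_1)}\le C\Big(\big(1+\tfrac2a\big)\theta f'(x)\Big)^{2\lambda}.
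\]
Since $2\lambda>1$, there is $\eta\le(1+\frac2a)^{-1}$ such that $\cN(x,t)\ge\frac12\theta f'(x)$ whenever $\theta f'(x)\le\eta$. If $\theta f'(x)>\eta$, choose $t'>t$ with $e^{-t'}f'(x)=\eta$. Then $\cN(x,t)\ge\cN(x,t')\ge\eta/2$.
\end{proof}

\section{The equality case of the Sobolev inequality}

We show that equality produces almost optimal functions for the logarithmic Sobolev inequality which see almost no scalar curvature. We then show that such functions exist only on a Ricci-flat soliton.

\begin{Lemma}\label{lm:extremal}
If $Y_N(\RX,g)=e^{2W/n}\Lambda_N$, then there are $v_j\in\cD$ with $F(v_j)<\infty$ such that
\[
D(v_j)\to0,\qquad\frac{1}{F(v_j)}\int Rv_j\,d\nu\to0 .
\]
\end{Lemma}
\begin{proof}
Both quantities, written in terms of $u$ and $g$, are invariant under scaling of $g$. So we may take a nonnegative minimizing sequence for $Q_N$ and normalize each term as in Section 3. We suppress the index $j$, and all limits are taken as $j\to\infty$. The integral in \eqref{eq:identity} tends to zero.

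\emph{Step 1: convergence to the Euclidean profile.} Let $\varrho=r\circ T^{-1}$. The push-forward of $\varpi$ by $T$ is a fixed measure with positive density, so $\varrho\to1$ in measure on compact subsets of $(0,\infty)$. Logarithmic differentiation of \eqref{eq:Z} gives, at $t=T(s)$,
\[
t\varrho'(t)=N+\frac{sZ'}{Z}+\varrho(t)(t-b)\le N+t\varrho(t).
\]
Thus $(e^{-t}\varrho)'\le Ne^{-t}/t$. This one-sided bound upgrades convergence in measure to locally uniform convergence.

Since $d\log T^{-1}/d\log t=1/\varrho$, the oscillation of $\log(T^{-1}(t)/t)$ tends to zero on compact sets. It follows that $T(s)\to s$ locally uniformly: use $T(1)=1$ if $N=n$, and the term $\Phi(T/s)$ in \eqref{eq:identity} if $N>n$. By \eqref{eq:Z},
\[
Z\to Z_*:=\kappa s^{-\frac n2}e^{-s}
\]
locally uniformly. As $Z$ is convex, also $Z'\to Z_*'$ locally uniformly.

Now \eqref{eq:identity} gives $\delta\to0$ in $L^1_{\rm loc}$, and \eqref{eq:pointwise} gives $E\to\frac n2sZ_*$ in $L^1_{\rm loc}$. Since $R\ge0$, the functions $A$ and $B$ are nonnegative, nonincreasing and convex. They are therefore locally bounded and locally Lipschitz, uniformly in $j$. So $E\to\frac n2sZ_*$ locally uniformly.

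\emph{Step 2: a first variation.} For $|\varepsilon|\le\frac12$, let $w=u_1+\varepsilon u_3$ and
\[
G(\varepsilon)=\int\big(4|\nabla w|^2+Rw^2-w^2\log w^2\big)\,dg+\|w\|_2^2\big(\log\|w\|_2^2-\log\kappa-n\big).
\]
Then $G=\|w\|_2^2\,\big(\oW(g,w/\|w\|_2,1)-W\big)\ge0$, and $G(0)\to0$ by Step 1. Since $0\le u_3\le u_1$, we have $|\log w^2|\le\varphi+2$ and $\|w\|_2^2\ge Z(1)/4$. Hence $|G''|$ is bounded in terms of $E(3)$, $|Z'(3)|$, $Z(1)$ and $1/Z(1)$, and so uniformly in $j$. Therefore $G'(0)\to0$. A direct computation gives
\[
\tfrac12G'(0)=3A(2)+B(2)-Z'(2)+Z(2)\big(\log Z(1)-\log\kappa-n\big).
\]
We conclude that $3A(2)+B(2)\to\frac{3n}{4}Z_*(2)$. On the other hand, $4A(2)+B(2)=E(2)\to nZ_*(2)$. It follows that $B(2)\to0$.

Finally, Step 1 shows that $\oW(g,u_2/\sqrt{Z(2)},\frac12)\to W$, and $B(2)/E(2)\to0$. So the measures $u_2^2\,dg/Z(2)$ give the required densities.
\end{proof}

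\begin{Lemma}\label{lm:noextremal}
If $g$ is not Ricci flat, there is $\varepsilon>0$, depending on $X$, such that every $v\in\cD$ with $D(v)\le\varepsilon$ satisfies $\int Rv\,d\nu\ge\varepsilon F(v)$.
\end{Lemma}
\begin{proof}
Take $a$ from Lemma \ref{lm:Rsplit} and $\eta$ from Lemma \ref{lm:nash}. Put $\tau=n/(2F(v))$ and $e^t=16n(1+\tau)/\eta$. By \eqref{eq:refined},
\[
\int\cN(x,t)\,v\,d\nu\le D(v)+\frac n2\log\Big(1+\frac{\tau}{e^t-1}\Big)\le D(v)+n\tau e^{-t}.
\]
If $D(v)\le a\eta/(64n)$, then Lemma \ref{lm:nash} gives
\[
\int\min\{f',16n(1+\tau)\}\,v\,d\nu\le2e^tD(v)+2n\tau\le\frac a2(1+\tau)+2n\tau .
\]
The left-hand side is at least $a$, so $\tau\ge a/(5n)$. The right-hand side is at most $4n(1+\tau)$, so $f'<16n(1+\tau)$ on a set of $v\nu$-measure at least $\frac34$. By Lemma \ref{lm:Rsplit},
\[
\int Rv\,d\nu\ge\frac34\cdot\frac{a}{17n(1+\tau)}\ge\frac{c\,a^2}{\tau}=\frac{2c\,a^2}{n}F(v).\qedhere
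\]
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:sobolev}]
By Lemmas \ref{lm:extremal} and \ref{lm:noextremal}, equality implies that $g$ is Ricci flat.

Conversely, suppose that $g$ is Ricci flat, so that $|\nabla f|^2=f$ and $\Delta f=\frac n2$. Integration by parts, justified by (P2) and (P3), gives $\frac n2\int e^{-sf}dg=s\int fe^{-sf}dg$. Since $\int e^{-f}dg=\kappa$, it follows that $\int e^{-sf}dg=\kappa s^{-n/2}$. For $u=(1+f)^{-(N-2)/2}$ we then have $Z=Z_*$ and $E=\frac n2sZ_*$. Now \eqref{eq:gamma} gives
\[
\Gamma(N)I_0=\kappa\Gamma(b),\qquad\Gamma(N-1)I_1=\kappa\Gamma(b-1),\qquad\Gamma(N-2)J=\tfrac n2\kappa\Gamma(b-1),
\]
so $Q_N(u)=e^{2W/n}\Lambda_N$. The functions $(u-\varepsilon)_+\eta_r$ belong to $C^{0,1}_c(\RX)$. By (P3), their quotients tend to $Q_N(u)$ as $r\to0$ and then $\varepsilon\to0$.
\end{proof}

\section{Volume growth of an end}

Let $E$ be an end outside radius $s$. Define $h=d(x_0,\cdot)-s$ on $E$ and $h=0$ elsewhere. Every path leaving $E$ meets $\{d(x_0,\cdot)=s\}$, so $h$ is $1$-Lipschitz. Also $\int h\,d\nu\le C$ by (P2). We shall center heat kernels at every level of $h$, and convert their entropy into volume.

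\subsection{Heat kernels centered in an end}

\begin{Lemma}\label{lm:center}
For every $t>0$ and $\xi>\int h\,d\nu$, there is $x\in X$ with $P_th(x)=\xi$.
\end{Lemma}
\begin{proof}
The function $P_th$ is continuous on the connected space $X$ and has mean $\int h\,d\nu$. So it suffices to show that it is unbounded above.

Let $\bar h=(d(x_0,\cdot)-s)_+-h$. This function is also $1$-Lipschitz, and $h\bar h=0$. Applying Lemma \ref{lm:kernel}(c) to bound the covariance, we get $P_{t'}h\cdot P_{t'}\bar h\le2$ for all $t'$. By Lemma \ref{lm:kernel}(a),(c) and (P2), for $t'\le t$,
\[
\big(P_{t'}d(x_0,\cdot)\big)^2\ge P_{t'}d^2(x_0,\cdot)-2\ge2e^{-t}f-C .
\]
Given $L\ge3$, we can therefore find $y\in E$ such that $P_{t'}(h+\bar h)(y)\ge L$ for all $t'\in[0,t]$. The two numbers $P_{t'}h(y)$ and $P_{t'}\bar h(y)$ are then never equal, since their product is at most $2<L^2/4$. They are continuous in $t'$, and the first is larger at $t'=0$. Hence $P_th(y)\ge L/2$.
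\end{proof}

\begin{Proposition}\label{prop:volume}
Let $l,\gamma\ge0$. Suppose that every $v\in\cD$ vanishing on $\{h\le l\}$ satisfies
\begin{equation}\label{eq:hyp}
S(v)+F(v)-\tfrac n2\ge\gamma .
\end{equation}
Then $|\{l<h<L\}|\ge e^\gamma\mathfrak{a}\,(L-l-C(n))$ for all $L>l$.
\end{Proposition}
\begin{proof}
Put $\Omega=\{l<h<L\}$ and $\chi=\big(\min\{1,h-l,L-h\}\big)_+$. Fix $\xi\in(l,L)$ such that $\rho:=\min\{\xi-l,L-\xi\}$ exceeds a large dimensional constant. For $t\ge1$, Lemma \ref{lm:center} provides $x$ with $P_th(x)=\xi$. Let $\mu=p_{x,t}\nu$. By Lemma \ref{lm:kernel}(c),
\[
\mu(\chi\ne1)\le\varepsilon^2:=2e^{-(\rho-1)^2/4}\le\tfrac14 .
\]
Let $v=\chi^2p_{x,t}/\int\chi^2d\mu$. The denominator is at least $1-\varepsilon^2$, and $\int|\nabla\chi|^2d\mu\le\varepsilon^2$. By \eqref{eq:SF}, Minkowski's inequality and Proposition \ref{prop:refined},
\[
F(v)\le\frac{\big(\sqrt{F(p_{x,t})}+2\varepsilon\big)^2}{1-\varepsilon^2}\le\frac n2+C(\varepsilon+e^{-t}).
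\]
Thus \eqref{eq:hyp} gives $S(v)\ge\gamma-C(\varepsilon+e^{-t})$. Also, $\int(h-\xi)^2v\,d\nu\le2/(1-\varepsilon^2)$.

Write $v\,d\nu=u^2dg$. Since $u$ vanishes outside $\Omega$, Jensen's inequality gives
\[
-\int u^2\log u^2\,dg\le\log\int_\Omega e^{-\frac{(h-\xi)^2}{4}}\,dg+\frac14\int(h-\xi)^2u^2\,dg .
\]
Combine this with \eqref{eq:SF} and let $t\to\infty$. We obtain
\[
\frac{1}{\sqrt{4\pi}}\int_\Omega e^{-\frac{(h-\xi)^2}{4}}\,dg\ge\frac{(4\pi e)^{n/2}}{\sqrt{4\pi e}}\,e^{W+\gamma-C\varepsilon}\ge e^\gamma\mathfrak{a}\,(1-C\varepsilon).
\]
Now integrate over the admissible values of $\xi$. The left-hand side contributes at most $|\Omega|$, and $\int\varepsilon\,d\xi\le C$.
\end{proof}

\subsection{Proof of the volume estimate and its rigidity}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
By \eqref{eq:D} and $\log x\le x-1$, condition \eqref{eq:hyp} holds with $l=\gamma=0$. Since $\{0<h<r-s\}=E\cap B(x_0,r)$, this proves \eqref{eq:volume}.

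Now suppose that $\liminf r^{-1}|E\cap B(x_0,r)|=\mathfrak{a}$. We first show that $k\ge1$ in \eqref{eq:split}. Otherwise $f'=f$. Take $\eta$ from Lemma \ref{lm:nash} with $a=1$, and choose $t_0$ with $\frac{n}{2(e^{t_0}-1)}\le\frac\eta4$. By (P2), there is $l$ such that $f\ge e^{t_0}$ on $\{h>l\}$. On this set $\cN(\cdot,t_0)\ge\eta/2$. So \eqref{eq:refined} gives \eqref{eq:hyp} with $\gamma=\eta/4$. By Proposition \ref{prop:volume}, the lower limit is at least $e^{\eta/4}\mathfrak{a}$, a contradiction.

Hence $X=\Sigma\times\mathbb{R}$, with $\nu=\nu_\Sigma\times(4\pi)^{-1/2}e^{-z^2/4}dz$ and $f=f_\Sigma+z^2/4$. By (P1) and Lemma \ref{lm:kernel}(a),
\[
dg=dV\,dz,\qquad dV:=(4\pi)^{\frac{n-1}{2}}e^{W+f_\Sigma}\,d\nu_\Sigma,\qquad\int f_\Sigma\,d\nu_\Sigma=\frac{n-1}{2}.
\]
Jensen's inequality gives $V(\Sigma)\ge\mathfrak{a}$, with equality if and only if $f_\Sigma\equiv\frac{n-1}{2}$.

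Write $x_0=(y_0,z_0)$. Being unbounded, $E$ contains a point $(y,z)$ with $|z-z_0|>s$ or with $d_\Sigma(y,y_0)>s$. In the second case it contains the whole line $\{y\}\times\mathbb{R}$. In either case it contains one of the two connected sets $\Sigma\times\{\pm(z-z_0)>s\}$. Exhausting $\Sigma$ by bounded sets, we obtain
\[
\mathfrak{a}=\liminf_{r\to\infty}\frac{|E\cap B(x_0,r)|}{r}\ge V(\Sigma)\ge\mathfrak{a}.
\]
So $f=\frac{n-1}{2}+\frac{z^2}{4}$. By (P2), $\Sigma$ is compact. Since $\nabla^2z=0$, the soliton equation gives $\Ric=\frac12(g-dz^2)$.

Conversely, on an Einstein cylinder we have $V(\Sigma)=\mathfrak{a}$. For $s>\operatorname{diam}\Sigma$, each of its two ends outside radius $s$ satisfies $|E\cap B(x_0,r)|=\mathfrak{a}r+O(1)$.
\end{proof}

\end{document}
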